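\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Laps, Substitutions and $\frac{1}{2}$-Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ralston showed that a three-letter coding of $\{x+i\theta\}$, which determines the $1/2$-discrepancy sums, is generated by an explicit sequence of substitutions. We prove this by counting the points in one lap around the circle. The proof allows any cut point outside $\Z+\theta\Z$ in place of $1/2$, makes no errors at endpoints, and needs no separate construction for the orbit of zero. The same count also recovers Ralston's own choice of substitutions.
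\end{abstract}

\maketitle

\section{Introduction}

Fix an irrational $\theta\in(0,1)$, and write $\{t\}$ for the fractional part of $t$. The \textit{$1/2$-discrepancy sums} of a point $x\in[0,1)$ are
\[S_n(x)=\sum_{i=0}^{n-1}\left(\chi_{[0,1/2)}-\chi_{[1/2,1)}\right)(\{x+i\theta\}).\]
They can be read from a coding of the orbit of $x$. For $\beta\in(0,1)\setminus(\Z+\theta\Z)$, the \textit{cut points} $\beta$ and $1-\theta$ divide $[0,1)$ into three nonempty intervals, closed on the left and open on the right. Name them $A$, $B$, $C$ from left to right, and let $u(x)$ be the infinite word listing the intervals that contain $\{x+i\theta\}$ for $i=0,1,2,\ldots$. The value $\beta=1/2$ is always allowed, and in that case $u(x)$ determines every $S_n(x)$.

For $\beta=1/2$, the central theorem of Ralston \cite[Theorem 1.1]{R} makes three assertions.
\begin{itemize}
\item[(a)] A dynamical process produces explicit substitutions $\sigma_n$, depending on $\theta$ and infinitely often different from the identity, and explicit words $\omega_n$, depending on $\theta$ and $x$, such that $\omega_0\sigma_0(\omega_1\sigma_1(\cdots))$ is $u(x)$ up to two errors, or exactly after a reassignment of endpoints.
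\item[(b)] For one point $x(\theta)$ all the $\omega_n$ can be empty. Its orbit is coded by $\lim(\sigma_0\circ\cdots\circ\sigma_{n-1})(\omega)$ for every nonempty word $\omega$.
\item[(c)] The orbit of zero is coded by a similar limit, formed from explicit words $\omega'_n$ and explicit maps $\sigma'_n$ which need not all be substitutions.
\end{itemize}
We give a short proof of the following sharper statement.

\begin{theorem}\label{thm-main}
Let $\theta\in(0,1)$ be irrational, $\beta\in(0,1)\setminus(\Z+\theta\Z)$ and $x\in[0,1)$. Let $(\theta_n,\beta_n,x_n)$, $n\geq0$, be the orbit of $(\theta,\beta,x)$ under the map
\begin{equation}\label{eq-map}
(\theta,\beta,x)\longmapsto(\theta',\beta',x')=\left(\left\{-\frac{1}{\theta}\right\},\left\{\frac{\beta}{\theta}\right\},\left\{\frac{x-1}{\theta}\right\}\right).
\end{equation}
Define the substitutions $\sigma_n=\sigma(\theta_n,\beta_n)$ by Table \ref{table-sigma} and the words $\omega_n=\omega(\theta_n,\beta_n,x_n)$ by \eqref{eq-lap}. Then no $\sigma_n$ is the identity, and
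\begin{equation}\label{eq-any}
u(x)=\omega_0\,\sigma_0\bigl(\omega_1\,\sigma_1(\omega_2\,\sigma_2(\cdots))\bigr).
\end{equation}
For $x=0$ all the $\omega_n$ may instead be taken empty: for every nonempty word $\omega$,
\begin{equation}\label{eq-zero}
u(0)=\lim_{n\to\infty}(\sigma_0\circ\cdots\circ\sigma_{n-1})(\omega).
\end{equation}
\end{theorem}

Taking $\beta=1/2$ gives (a) with no errors, (b) with $x(\theta)=0$, and (c) with $\sigma'_n=\sigma_n$ and $\omega'_n=A$. When $\theta>1/2$, Ralston names the intervals from right to left. To match this convention, exchange $A$ and $C$ in $\omega_0$ and in the images under $\sigma_0$.

The renormalization in \cite{R} brings the cut point back to $1/2$ at every step. We let the cut point move, which simplifies the argument in three ways:
\begin{itemize}
\item one count gives both $\sigma_n$ and $\omega_n$, with no cases for the parity of partial quotients and no facts about convergents;
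\item the orientation is never reversed, so half-open intervals suffice and no point has to be doubled;
\item the renormalization intervals shrink to zero, so (b) and (c) become a single statement.
\end{itemize}
The proof is complete at the end of Section \ref{sec-proof} and uses no outside result.

The growth estimates for $S_n$ in \cite{R}, which we do not revisit, are computed from the particular substitutions tabulated there. So that these are not lost, we show in a supplementary section that they come from the same count.

\begin{theorem}\label{thm-half}
Assertions \textup{(a)}, \textup{(b)} and \textup{(c)} also hold for the substitutions of \cite[Table 2]{R}.
\end{theorem}

The induction we use is not new. Aaronson and Keane \cite{AK} generate the signs along the orbit of zero from the two-letter substitutions $0\to0^{a-1}1$, $1\to0^{a-2}1$ attached to the negative continued fraction of $2\theta$; see \cite[\S2]{ABN}. Our substitutions reduce to ones of this form if $\beta$ is forgotten. The first two coordinates of \eqref{eq-map} form a standard algorithm of inhomogeneous approximation \cite{P}.

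The closest precedent for Theorem \ref{thm-main} is the work of Akiyama and Shirasaka \cite{AS}, who show that codings by arbitrary partitions into intervals have an inverse limit structure directed by substitutions. As we recall it, their argument also rests on induced rotations and the negative continued fraction. Adamczewski \cite{A} generates codings of rotations from four substitutions on three letters followed by a projection. Related renormalizations along the regular continued fraction appear in \cite{BI,BU}. What we add is the closed formula for a lap and the direct route from it to all of (a), (b) and (c).

\section{Words, Codings, and Substitutions}

All words are over the alphabet $\{A,B,C\}$, and $|\omega|$ is the length of $\omega$. A \textit{substitution} assigns a nonempty word to each letter, and acts on finite and infinite words letter by letter. A sequence of words \textit{converges} to an infinite word $U$ if each finite prefix of $U$ is a prefix of all but finitely many of its terms. We abbreviate $\sigma^{(n)}=\sigma_0\circ\cdots\circ\sigma_{n-1}$. The right side of \eqref{eq-any} means the limit of
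\begin{equation}\label{eq-partial}
\omega_0\,\sigma^{(1)}(\omega_1)\cdots\sigma^{(n)}(\omega_n).
\end{equation}

By the \textit{system} $(\theta,\beta)$ we mean the rotation by $\theta$ together with its three intervals. In a given system we write
\[x\xrightarrow{\ \omega\ }z\]
if $\omega$ is a prefix of $u(x)$ and $z=\{x+|\omega|\theta\}$. Consecutive arrows compose by concatenating their labels.

As the intervals are closed on the left and open on the right, each letter of $u(z)$ is a right-continuous step function of $z$. In particular,
\begin{equation}\label{eq-cont}
u(z)\to u(0)\quad\text{as } z\downarrow0.
\end{equation}

\section{The Renormalization Step}

The \textit{lap} of $x\in[0,1)$ consists of those points $x,x+\theta,x+2\theta,\ldots$ which are smaller than $1$. It has $\ell\geq1$ points, of which the first $h$ are smaller than $\beta$, where
\begin{equation}\label{eq-count}
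\ell=\left\lceil\frac{1-x}{\theta}\right\rceil,\qquad h=\max\left\{0,\left\lceil\frac{\beta-x}{\theta}\right\rceil\right\}.
\end{equation}
Define
\begin{equation}\label{eq-lap}
\omega(\theta,\beta,x)=w(h,\ell)=\begin{cases}A^hB^{\ell-h-1}C&(h<\ell),\\ A^{\ell-1}B&(h=\ell).\end{cases}
\end{equation}

\begin{lemma}\label{lem-lap}
With $x'$ as in \eqref{eq-map}, we have
\[x\xrightarrow{\ w(h,\ell)\ }x+\ell\theta-1=\theta x'.\]
\begin{proof}
The letter of a point is $A$, $B$ or $C$ according as it is greater than or equal to none, one or both of the cut points. In the lap, exactly the last $\ell-h$ points are $\geq\beta$, and exactly the last point is $\geq1-\theta$. So the lap spells $w(h,\ell)$. The next point of the orbit is $x+\ell\theta-1$, and $(x-1)/\theta+\ell=\{(x-1)/\theta\}$.
\end{proof}
\end{lemma}

The pair $(\theta',\beta')$ from \eqref{eq-map} is again a system: $\theta'$ is irrational, and $\beta'$ lies outside $\Z+\theta'\Z=\theta^{-1}(\Z+\theta\Z)$. Put $a=\lceil1/\theta\rceil\geq2$ and $b=\lceil\beta/\theta\rceil\geq1$, so that
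\begin{equation}\label{eq-division}
1/\theta=(a-1)+(1-\theta'),\qquad \beta/\theta=(b-1)+\beta'.
\end{equation}
The two remainders are exactly the cut points of the new system. Define $\sigma=\sigma(\theta,\beta)$ by Table \ref{table-sigma}. The next proof shows that each entry is the word of an actual lap, and so is well defined.

\begin{table}[hbt]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|}
\hline Letter & Image under $\sigma$\\
\hline\hline $A$ & $w(b,a)$\\
\hline $B$ & $w(b-1,a)$ if $\beta'<1-\theta'$; \ $w(b,a-1)$ otherwise\\
\hline $C$ & $w(b-1,a-1)$\\
\hline
\end{tabular}
\medskip
\caption{The substitution $\sigma(\theta,\beta)$.}\label{table-sigma}
\end{table}

\begin{proposition}\label{prop-step}
If $y\xrightarrow{\ \omega\ }z$ in $(\theta',\beta')$, then $\theta y\xrightarrow{\ \sigma(\omega)\ }\theta z$ in $(\theta,\beta)$.
\begin{proof}
Since arrows compose, we may assume that $\omega$ is a single letter. Apply Lemma \ref{lem-lap} to $x=\theta y$. Then $x'=\{y-1/\theta\}=\{y+\theta'\}=z$. By \eqref{eq-count} and \eqref{eq-division},
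\[\ell=\begin{cases}a&(y<1-\theta'),\\ a-1&(y\geq1-\theta'),\end{cases}\qquad h=\begin{cases}b&(y<\beta'),\\ b-1&(y\geq\beta').\end{cases}\]
Thus $w(h,\ell)$ depends only on the letter of $y$ in $(\theta',\beta')$, and it is the entry of Table \ref{table-sigma} for that letter.
\end{proof}
\end{proposition}

Set $L_n=\theta_0\theta_1\cdots\theta_{n-1}$, with $L_0=1$. Applying the proposition $n$ times gives:

\begin{corollary}\label{cor-iterate}
If $y\xrightarrow{\ \omega\ }z$ in $(\theta_n,\beta_n)$, then $L_ny\xrightarrow{\ \sigma^{(n)}(\omega)\ }L_nz$ in $(\theta,\beta)$.
\end{corollary}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

No $\sigma_n$ is the identity, because $|\sigma_n(A)|=\lceil1/\theta_n\rceil\geq2$.

Lemma \ref{lem-lap} gives $x_n\xrightarrow{\ \omega_n\ }\theta_nx_{n+1}$ in $(\theta_n,\beta_n)$. By Corollary \ref{cor-iterate},
\[L_nx_n\xrightarrow{\ \sigma^{(n)}(\omega_n)\ }L_{n+1}x_{n+1}\]
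in $(\theta,\beta)$. Composing these arrows shows that \eqref{eq-partial} is a prefix of $u(x)$. No $\omega_n$ is empty, so this prefix has length greater than $n$. This proves \eqref{eq-any}.

Next, $L_n\to0$. Indeed, if $\theta_n>1/2$ then $\theta_{n+1}=2-1/\theta_n$, that is,
\[L_{n+1}-L_{n+2}=L_n-L_{n+1}>0.\]
A positive sequence cannot decrease in equal steps forever, so $\theta_n<1/2$ for infinitely many $n$.

Now let $X$ be the first letter of a nonempty word $\omega$. Choose a point $y_n$ in the interval $X$ of $(\theta_n,\beta_n)$, and put $r_n=|\sigma^{(n)}(X)|\geq1$. By Corollary \ref{cor-iterate}, the word $\sigma^{(n)}(X)$ labels an arrow from $L_ny_n$ to a point of $[0,L_n)$. Hence $r_n\theta$ is within $L_n$ of an integer. As $\theta$ is irrational, $r_n\to\infty$. The words $\sigma^{(n)}(\omega)$ and $u(L_ny_n)$ share their first $r_n$ letters, and $u(L_ny_n)\to u(0)$ by \eqref{eq-cont}. This proves \eqref{eq-zero}.\qed

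\begin{remark}
Whenever $x_n<\theta_n$, one may skip the lap, taking $\omega_n$ empty and $x_{n+1}=x_n/\theta_n$. This can be done at every stage exactly when $x<L_n$ for all $n$. So zero is the only point for which all the $\omega_n$ can be empty.
\end{remark}

\begin{example}
Let $\theta=\sqrt2-1$ and $\beta=1/2$. Then
\[(\theta_1,\beta_1)=(\theta_3,\beta_3)=\left(2-\sqrt2,\tfrac{\sqrt2-1}{2}\right),\qquad(\theta_2,\beta_2)=\left(\tfrac{2-\sqrt2}{2},\tfrac{\sqrt2}{4}\right).\]
The images of $A,B,C$ are $AAC,ABC,AC$ under $\sigma_0$. They are $AC,BC,C$ under $\sigma_1=\sigma_3=\cdots$, and $AABC,ABBC,ABC$ under $\sigma_2=\sigma_4=\cdots$. So $u(0)$ begins with
\[\sigma^{(3)}(A)=AACAC\,AACAC\,ABCAC\,AC,\]
in agreement with the word computed for this rotation in \cite{R}.
\end{example}

\section{Proof of Theorem \ref{thm-half}}

In this section every system has $\beta=1/2$, and its coding is written $u_\theta$. As in \cite{R}, the intervals are named from right to left when $\theta>1/2$. We write $\tau$ for Ralston's substitutions.

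Suppose first that $\theta<1/2$, and put
\[k=\left\lfloor\frac1{2\theta}\right\rfloor,\quad\delta=1-2k\theta,\quad\alpha=\frac\theta\delta,\quad P=A^kB^{k-1}C,\quad Q=A^kB^kC.\]
Since $0<\delta<2\theta$ and $\delta\leq1-2\theta$, we have $\alpha>1/2$ and $\delta<1/2$. Let $m\geq1$ be the integer nearest to $\alpha$. Set $g(\theta)=\{\alpha\}$ and $\psi(y)=\delta y$, and define $\tau$ by Table \ref{table-tau}. For $\theta>1/2$, set $g(\theta)=1-\theta$ and $\psi(y)=1-y$, and let $\tau$ be the identity.

\begin{table}[hbt]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline Case & $\tau(A)$ & $\tau(B)$ & $\tau(C)$\\
\hline\hline $\alpha>m$ & $AP^m$ & $QP^{m-1}$ & $QP^m$\\
\hline $\alpha<m$ & $QP^{m-1}$ & $AP^m$ & $AP^{m-1}$\\
\hline
\end{tabular}
\medskip
\caption{The substitution $\tau$ for $\theta<1/2$.}\label{table-tau}
\end{table}

These are the map $g$ and the substitutions of \cite{R}. To compare them, write $\theta=[c_1,c_2,\ldots]$ as a regular continued fraction and note that $AP=A^{k+1}B^{k-1}C$. If $c_1=2k$, then $\alpha=c_2+[c_3,\ldots]$, so $m=c_2<\alpha$ for $c_3\neq1$ and $m=c_2+1>\alpha$ for $c_3=1$. If $c_1=2k+1$, then $\alpha=[1,c_2,\ldots]$ and $m=1>\alpha$.

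\begin{proposition}\label{prop-half}
For $\theta<1/2$ and $y\in[0,1)$ we have $u_\theta(\delta y)=\tau(u_{g(\theta)}(y))$.
\begin{proof}
Substitute $1=2k\theta+\delta$ and $1/2=k\theta+\delta/2$ in \eqref{eq-count}. Lemma \ref{lem-lap} gives
\[x\xrightarrow{\ Q\ }x+\theta-\delta\quad(\delta/2\leq x<\delta),\qquad x\xrightarrow{\ P\ }x-\delta\quad(\delta\leq x<\theta+\delta/2).\]
(The second arrow corresponds to \cite[Lemma 3.1]{R}.) Repeating the second arrow,
\begin{equation}\label{eq-reduce}
z\xrightarrow{\ P^{\lfloor z/\delta\rfloor}\ }\delta\{z/\delta\}\qquad(0\leq z<\theta+\delta/2).
\end{equation}
Let $j=\lfloor y+\alpha\rfloor$. Starting from $\delta y$, read $A$ if $y<1/2$ and $Q$ if $y\geq1/2$, and then apply \eqref{eq-reduce}. We arrive at $\delta\{y+\alpha\}$, having read $AP^j$ or $QP^{j-1}$ respectively.

In the system $g(\theta)$ we have $j=m$ on $A\cup B$. If $\alpha>m$, then $A=[0,1/2)$ and $j=m+1$ on $C$. If $\alpha<m$, then $A=[1/2,1)$ and $j=m-1$ on $C$. So the word just read is the image under $\tau$ of the letter of $y$. Now repeat with $\{y+\alpha\}$ in place of $y$.
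\end{proof}
\end{proposition}

To handle the reflections we borrow two devices from \cite{R}. The first is the map $\Psi$ which changes the first letter of a word to $C$. The second is the use of one-sided points $x^+$ $(0\leq x<1)$ and $x^-$ $(0<x\leq1)$, whose codings are the one-sided limits of $u_\theta$. Thus $u_\theta(x^+)=u_\theta(x)$, while $u_\theta(x^-)$ is the coding with every endpoint assigned to the interval on its left, with $0$ and $1$ identified. The two differ in at most two places, since an orbit cannot meet both $1/2$ and $\Z\theta$ modulo one. Let $\psi$ preserve sides for $\theta<1/2$ and exchange them for $\theta>1/2$. For every one-sided point $\xi$,
\begin{equation}\label{eq-sided}
u_\theta(\psi(\xi))=\tau\bigl(u_{g(\theta)}(\xi)\bigr).
\end{equation}
For $\theta<1/2$ this follows from Proposition \ref{prop-half} by taking limits. For $\theta>1/2$ it holds because the two systems are mirror images.

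From here on let $\theta_n=g^n(\theta)$, with corresponding $\tau_n$ and $\psi_n$. Call $n$ \textit{active} if $\theta_n<1/2$. Of any two consecutive indices, at least one is active.

\smallskip
(a) For $\theta<1/2$, follow the lap of $x$ to $z=x+\ell\theta-1<\theta$ and apply \eqref{eq-reduce}. This gives
\[u_\theta(x)=\omega\,\tau\bigl(u_{g(\theta)}(\tilde x)\bigr),\qquad\omega=w(h,\ell)P^{\lfloor z/\delta\rfloor},\quad\tilde x=\{z/\delta\}.\]
As functions of $x$, the word $\omega$ is piecewise constant and $\tilde x$ is piecewise increasing and affine, so the identity passes to one-sided limits. For $\theta>1/2$ it holds by \eqref{eq-sided}, with $\omega$ empty and $x^\pm$ sent to $(1-x)^\mp$. Iterating from $x^+$ produces words $\omega_n$, nonempty for active $n$, such that $u_\theta(x)=\omega_0\tau_0(\omega_1\tau_1(\cdots))$.

\smallskip
(b) For active $n$, every image under $\tau_n$ begins with $A$, and $|\tau_n(A)|\geq3$. So the words $\tau^{(n)}(A)$ increase to an infinite word $U$, and $\tau^{(n)}(\omega)\to U$ for every nonempty $\omega$. Since $\delta<1/2$, the nested intervals $J_n=(\psi_0\circ\cdots\circ\psi_{n-1})([0,1])$ shrink to a point $x(\theta)$. Choose $z_n\neq x(\theta)$ in the interior of $J_n$. By \eqref{eq-sided}, $u_\theta(z_n)$ is an image under $\tau^{(n)}$, so $u_\theta(z_n)\to U$. Infinitely many $z_n$ lie on the same side of $x(\theta)$. Hence $U$ codes $x(\theta)^+$ or $x(\theta)^-$.

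\smallskip
(c) Let $v_n=u_{\theta_n}(0^+)$. Put $\tau'_n=\tau_n$ for active $n$ and $\tau'_n=\Psi$ otherwise. Then $v_n=\tau'_n(v_{n+1})$. For active $n$ this is \eqref{eq-sided}. Otherwise \eqref{eq-sided} gives $v_n=u_{\theta_{n+1}}(1^-)$. This word begins with $C$ and then agrees with $v_{n+1}$, because the orbit of zero meets no endpoint after time zero.

The word $v_n$ begins with $AA$ if $n$ is active and with $CA$ if not. Let $\omega'_n$ be this prefix, or any longer one. Then $(\tau'_0\circ\cdots\circ\tau'_{n-1})(\omega'_n)$ is a prefix of $v_0$. As $\Psi$ affects only first letters, this prefix contains $\tau^{(n)}(A)$, the image of the second letter of $\omega'_n$. Its length therefore tends to infinity, and these prefixes converge to $u_\theta(0)$.\qed

\end{document}
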